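\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A Brunn--Minkowski inequality for pairwise intersecting bodies and why cubes form the fewest cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Brunn--Minkowski inequality bounds from below the measure of the positions in which two convex bodies intersect. For $k\geq3$ bodies, the measure of the positions in which they intersect \emph{pairwise} counts the cliques of a random geometric graph and gives the law of the diameter of a random sample. We determine the minimum of this measure for $k$ homothets of an arbitrary convex body in $\R^n$, for all $k$, all $n$ and all ratios, and more generally for $k$ bodies of at most two shapes. For translates of $K$, the sharp lower bound is $k^n|K|^{k-1}$. In contrast with the case of two bodies, equality holds only for homothetic parallelotopes. The inequality extends to Lipschitz maps from tree metrics into normed spaces. As a consequence, the diameter of a uniform sample from the unit ball of a norm is stochastically largest for the cube. In particular, the sum of two independent uniform points of a symmetric convex body stays in the body with probability at least $(3/4)^n$.
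\end{abstract}

\section{Introduction}

The Brunn--Minkowski inequality goes back to Brunn's thesis of 1887. It is now a basic tool in convex geometry, analysis and probability \cite{gardner,schneiderbook}. Let $K_1,K_2\subset\R^n$ be convex bodies, that is, compact convex sets with nonempty interior, and write $|\cdot|$ for the Lebesgue measure. The inequality reads
\begin{equation}\label{eq:BM}
 |K_2-K_1|^{1/n}\geq |K_1|^{1/n}+|K_2|^{1/n},
\end{equation}
with equality if and only if $K_2$ is homothetic to $-K_1$ \cite[Theorem 7.1.1]{schneiderbook}. Throughout the paper, homotheties have a positive ratio.

The set $K_2-K_1$ consists of the vectors $x$ for which $x+K_1$ meets $K_2$, and this suggests looking for a version of \eqref{eq:BM} with $k$ bodies. In 1970, Schneider \cite{schneider70} studied the positions in which $k$ translates of $K$ have a \emph{common point},
\begin{equation}\label{eq:Schneider}
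 D_{k-1}K=\{(x_1,\dots,x_{k-1}): K\cap(x_1+K)\cap\dots\cap(x_{k-1}+K)\neq\emptyset\}.
\end{equation}
In the plane he obtained $|D_{k-1}K|\geq k^2|K|^{k-1}$, with equality for the square and for every other symmetric body. The analogous bound $k^n|K|^{k-1}$ fails for $n=k=3$, and he conjectured that ellipsoids are the minimizers when $n,k\geq3$. See \cite{hlpry} for later developments.

Here we study the other natural extension, in which the bodies only have to intersect \emph{pairwise}. With the convention $x_k=0$, let
\begin{equation}\label{eq:V}
 V(K_1,\dots,K_k)=\bigl|\{(x_1,\dots,x_{k-1})\in(\R^n)^{k-1}: x_i-x_j\in K_j-K_i \text{ for all } i<j\leq k\}\bigr|.
\end{equation}
Translating or permuting the bodies amounts to a volume-preserving change of variables, so it does not affect $V$. This quantity appears in several settings.
\begin{itemize}
 \item In a \emph{random geometric graph}, it is proportional to the expected number of cliques with $k$ vertices \cite[Chapter 3]{penrose}. For $k=3$ it gives the clustering coefficient, computed for the Euclidean norm in \cite{dall}.

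 \item For a gas of parallel \emph{hard particles} of shape $K$, the third virial coefficient is $\frac13V(K,K,K)$. Hard cubes are one of the classical models where such integrals are known exactly \cite{hoover}.

 \item It gives the \emph{law of the distance} between two independent uniform points $X,Y$ in a body $K=-K$, measured in the norm $\|\cdot\|_K$ with unit ball $K$. Arias-de-Reyna, Ball and Villa \cite{abv} proved that
 \begin{equation}\label{eq:ABV}
  \Prob(\|X-Y\|_K\leq 2t)\leq\bigl(4t^2(1-t^2)\bigr)^{n/2},\qquad 0<t\leq 1/\sqrt2,
 \end{equation}
 and the Euclidean ball attains this exponential rate.
\end{itemize}

For homothets of a symmetric body, the largest value of $V$ at given volumes is attained by ellipsoids. This follows from the rearrangement inequality of Rogers \cite{rogers} and Brascamp, Lieb and Luttinger \cite{bll}. For the smallest value there is an elementary estimate. If we place two intersecting translates of $K$, select a point that they share, and require the other translates to contain it, we get $V(K,\dots,K)\geq2^n|K|^{k-1}$. The next proposition records the much larger value taken by cubes. It is a standard computation, which we include in Appendix \ref{app:cube}.

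\begin{proposition}\label{prop:cube}
 Define
 \[
  \Sigma(K_1,\dots,K_k)=\Bigl(\sum_{i=1}^k\prod_{j\neq i}|K_j|^{1/n}\Bigr)^n .
 \]
 If $K_1,\dots,K_k$ are homothetic parallelotopes, then $V(K_1,\dots,K_k)=\Sigma(K_1,\dots,K_k)$.
\end{proposition}

The ratio $\cR=V/\Sigma$ is unchanged when one invertible linear map is applied to all the bodies, and \eqref{eq:BM} says that $\cR(K_1,K_2)\geq1$. Given $\rho_1,\dots,\rho_k>0$, we address the extremal problem
\begin{equation}\label{eq:min}
 \min_{K\subset\R^n\text{ convex body}}\cR(\rho_1K,\dots,\rho_kK).
\end{equation}
To our knowledge, its solution was not known for $n,k\geq3$, even for three translates of a symmetric body. By Schneider's example, the value of the cube cannot be reached by counting only the configurations in \eqref{eq:Schneider}.

A related sharp lower bound was recently obtained by Fu and Li \cite{fuli}. They show that simplices minimize $\int|K\cap(x+K)|^2\,\d x$ among convex bodies of given volume. For symmetric $K$, this integral counts cycles of length four rather than cliques.

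The results are organized as follows. In Section \ref{sec:optimal} we prove that cubes solve \eqref{eq:min}. More generally, we obtain
\begin{equation}\label{eq:main}
 V(K_1,\dots,K_k)^{1/n}\geq\sum_{i=1}^k\prod_{j\neq i}|K_j|^{1/n}
\end{equation}
whenever the bodies belong to at most two homothety classes. This contains \eqref{eq:BM}, which is used in the proof. We do not know whether \eqref{eq:main} holds for three or more classes. In Section \ref{sec:equality} we show that, for $k\geq3$, parallelotopes are the only solutions to \eqref{eq:min}. Section \ref{sec:trees} extends both statements to tree metrics. Section \ref{sec:applications} gives sharp bounds in each of the three settings listed above.

\section{Optimality of the cube}\label{sec:optimal}

We argue by induction on $k$. Two homothets $aK$ and $bK$ will be replaced by a single homothet $rK$, where
\begin{equation}\label{eq:r}
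 \frac1r=\frac1a+\frac1b,\qquad\text{so that}\qquad a-r=\frac{a^2}{a+b},\qquad b-r=\frac{b^2}{a+b}.
\end{equation}
In the following estimate, the set $R$ stands for the admissible positions of $rK$.

\begin{proposition}\label{prop:fibre}
 Let $K\subset\R^n$ be a convex body, let $R\subset\R^n$ be compact and convex, and let $a,b,r>0$ satisfy \eqref{eq:r}. Define
 \begin{align*}
  H&=\{(x,y): x\in R-(a-r)K,\quad y\in R-(b-r)K,\quad x-y\in bK-aK\},\\
  F_p&=\{u\in K: p+ru\in R\},\qquad p\in\R^n .
 \end{align*}
 Then
 \begin{equation}\label{eq:fibre}
  |H|\geq\int|bF_p-aF_p|\,\d p\geq(a+b)^n\int|F_p|\,\d p=(a+b)^n|K|\,|R| .
 \end{equation}
\end{proposition}

\begin{proof}
 The linear change of variables $(p,\delta)\mapsto(x,y)$ given by
 \[
  x=p+\frac{a}{a+b}\,\delta,\qquad y=p-\frac{b}{a+b}\,\delta
 \]
 preserves the Lebesgue measure of $\R^{2n}$. Suppose that $\delta=bu-av$ with $u,v\in F_p$. By \eqref{eq:r},
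 \[
  x=(p+ru)-(a-r)v,\qquad y=(p+rv)-(b-r)u,\qquad x-y=bu-av .
 \]
 Since $u,v\in K$ and $p+ru,\,p+rv\in R$, the pair $(x,y)$ belongs to $H$. Thus $H$ contains the image of the compact set $\{(p,\delta):\delta\in bF_p-aF_p\}$, which gives the first inequality. The second one is \eqref{eq:BM} applied to $aF_p$ and $bF_p$, and is trivial when $|F_p|=0$. The final identity follows by integrating first in $p$ and then in $u\in K$.
\end{proof}

Symmetrizing the fibres of a multiple integral is a classical technique \cite{rogers,bll}, and the unequal weights $a,b$ correspond to a movement of parallel chords in the sense of Rogers and Shephard \cite{rs}. What we add is the choice of the fibres $F_p$ and of the ratio $r$. With this choice nothing is lost for cubes, and the reduced configuration is again a pairwise intersecting family.

\begin{proposition}\label{prop:merge}
 Let $k\geq3$, let $K,K_3,\dots,K_k\subset\R^n$ be arbitrary convex bodies, and let $a,b,r>0$ satisfy \eqref{eq:r}. Then
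 \begin{equation}\label{eq:merge}
  \cR(aK,bK,K_3,\dots,K_k)\geq\cR(rK,K_3,\dots,K_k).
 \end{equation}
\end{proposition}

\begin{proof}
 Fix $x_3,\dots,x_k$, with $x_k=0$, such that the bodies $x_j+K_j$, $j\geq3$, intersect pairwise. The body $w+rK$ meets all of them exactly when $w$ belongs to
 \[
  R=\bigcap_{j\geq3}(x_j+K_j-rK).
 \]
 By convexity $rK+(a-r)K=aK$, so $R-(a-r)K\subset x_j+K_j-aK$ for every $j\geq3$. The same holds with $b$ in place of $a$. Hence every pair $(x_1,x_2)$ in the set $H$ of Proposition \ref{prop:fibre} satisfies all the constraints in \eqref{eq:V} for $K_1=aK$ and $K_2=bK$. Integrating \eqref{eq:fibre} over the admissible $x_3,\dots,x_{k-1}$ (no integration is needed if $k=3$) gives
 \begin{equation}\label{eq:mergeV}
  V(aK,bK,K_3,\dots,K_k)\geq(a+b)^n|K|\;V(rK,K_3,\dots,K_k).
 \end{equation}
 Next, put $\kappa=|K|^{1/n}$ and $\kappa_j=|K_j|^{1/n}$. Using \eqref{eq:r} and $ab=(a+b)r$, we find
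 \begin{align*}
  \Sigma(aK,bK,K_3,\dots,K_k)^{1/n}
  &=ab\,\kappa^2\,\kappa_3\cdots\kappa_k\Bigl(\frac1{r\kappa}+\sum_{j\geq3}\frac1{\kappa_j}\Bigr)\\
  &=(a+b)\,\kappa\;\Sigma(rK,K_3,\dots,K_k)^{1/n}.
 \end{align*}
 Dividing \eqref{eq:mergeV} by the $n$-th power of this identity proves \eqref{eq:merge}.
\end{proof}

\begin{theorem}[Cubes solve \eqref{eq:min}]\label{th:main}
 Let $k\geq2$ and let $K_1,\dots,K_k\subset\R^n$ be convex bodies which belong to at most two homothety classes. Then \eqref{eq:main} holds. In particular, for every convex body $K$ and all $\rho_1,\dots,\rho_k>0$,
 \begin{equation}\label{eq:homothets}
  V(\rho_1K,\dots,\rho_kK)\geq\Bigl(\sum_{i=1}^k\prod_{j\neq i}\rho_j\Bigr)^n|K|^{k-1},
 \end{equation}
 and the minimum in \eqref{eq:min} equals $1$.
\end{theorem}

\begin{proof}
 The case $k=2$ is \eqref{eq:BM}. If $k\geq3$, two of the bodies are homothetic. After translating and reordering, we may assume that $K_1=aK$ and $K_2=bK$. The $k-1$ bodies $rK,K_3,\dots,K_k$ still belong to at most two classes, so \eqref{eq:merge} and the induction hypothesis give $\cR(K_1,\dots,K_k)\geq1$. By Proposition \ref{prop:cube}, cubes attain this value in \eqref{eq:min}.
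\end{proof}

The next example compares pairwise intersection with common intersection.

\begin{example}\label{ex:three}
 Let $n=k=3$. For symmetric $K$, Schneider \cite{schneider70} showed that $|D_2K|=21|K|^2+\frac34|\Pi K|$, where $\Pi K$ is the projection body. Three pairwise intersecting translates of a cube, or of an octahedron, always have a common point \cite{hanner}. Together with the classical third virial coefficient of hard spheres, this gives the following values.
 \begin{center}
 \renewcommand{\arraystretch}{1.25}
 \begin{tabular}{c|ccc}
  & cube & octahedron & ball\\\hline
  $|D_2K|/|K|^2$ & $27$ & $27.75$ & $21+9\pi^2/16\approx26.55$\\
  $V(K,K,K)/|K|^2$ & $27$ & $27.75$ & $30$
 \end{tabular}
 \end{center}
 For the ball, the bound $27$ of \eqref{eq:homothets} holds only because of the triples that have no common point.
\end{example}

\section{Characterization of optimal bodies}\label{sec:equality}

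For $k=2$, every symmetric body solves \eqref{eq:min}. For $k\geq3$, equality also forces the fibres $F_p$ to be centrally symmetric. We first show that this property singles out parallelotopes.

We use two standard facts. A convex body in $\R^n$, $n\geq2$, is determined up to translation by its surface area measure $S(K,\cdot)$ \cite[Section 8.1]{schneiderbook}. It is also the intersection of its supporting half-spaces at \emph{regular} boundary points, which are the points with a unique supporting hyperplane \cite[Section 2.2]{schneiderbook}. We write $h_K(\theta)=\max_{x\in K}\theta\cdot x$.

\begin{proposition}\label{prop:rigid}
 Let $K\subset\R^n$ be a convex body, let $s>1$, and set $M_q=K\cap(q-sK)$. Assume that $M_q$ has a centre of symmetry for almost every $q$ in $U=\{q:\interior M_q\neq\emptyset\}$. Then $K$ is a parallelotope.
\end{proposition}

\begin{proof}
 We may assume $n\geq2$. We begin by showing that $K$ is centrally symmetric. For every Borel subset $\omega$ of the unit sphere,
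 \begin{equation}\label{eq:translative}
  \int_U S(M_q,\omega)\,\d q=s^{n-1}|K|\,\bigl(s\,S(K,\omega)+S(K,-\omega)\bigr).
 \end{equation}
 This translative formula is classical, and we verify it in Appendix \ref{app:translative}. By assumption, its left-hand side does not change when $\omega$ is replaced by $-\omega$. Since $s\neq1$, it follows that $S(K,\omega)=S(K,-\omega)$. Thus $-K$ is a translate of $K$. A translation of $K$ does not affect the hypothesis, so from now on $K=-K$ and $M_q=K\cap(q+sK)$.

 Let $v_0,\dots,v_m$ be regular boundary points of $K$ whose outer normals $\theta_0,\dots,\theta_m$ are pairwise non-proportional. Normalize them by $\theta_i\cdot v_i=h_K(\theta_i)=1$. We claim that $\theta_0$ is not in the span of $\theta_1,\dots,\theta_m$.

 Put $q_0=-(s-1)v_0$ and $W=\{0,-v_0,\pm v_1,\dots,\pm v_m\}$. For $w\in W$, consider the point
 \[
  \frac{w-q_0}{s}=\frac1s\,w+\Bigl(1-\frac1s\Bigr)v_0\in K .
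 \]
 If it were on the boundary of $K$, a supporting hyperplane through it would contain both $w$ and $v_0$. As $v_0$ is regular, we would get $\theta_0\cdot w=1$. This is false for $w=0$ and $w=-v_0$. For $w=\pm v_i$, the regularity of $w$ would give $\theta_0=\pm\theta_i$, which is excluded. Therefore $W\subset\interior(q_0+sK)$, and $W\subset\interior(q+sK)$ for all $q$ in an open ball around $q_0$. This ball lies in $U$, because $0\in W$ is an interior point of $K$.

 The condition $\theta_0\cdot q<\theta_0\cdot q_0=1-s$ defines an open half of the ball. In it we choose $q$ such that $M=M_q$ has a centre $z$. Since $W\subset M\subset K$ and $M\subset q+sK$, we have
 \[
  h_M(\pm\theta_i)=1\quad(1\leq i\leq m),\qquad h_M(-\theta_0)=1,\qquad h_M(\theta_0)\leq\theta_0\cdot q+s<1 .
 \]
 The symmetry of $M$ means that $h_M(\theta)-h_M(-\theta)=2\,\theta\cdot z$ for all $\theta$. Hence $\theta_i\cdot z=0$ for $1\leq i\leq m$, while $\theta_0\cdot z\neq0$. This proves the claim.

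 Any one of the normals can play the role of $\theta_0$, so pairwise non-proportional normals at regular points are linearly independent. There are thus at most $n$ of them, and $K$ is the intersection of at most $n$ slabs. Being bounded, it is a parallelotope.
\end{proof}

\begin{theorem}\label{th:equality}
 In Theorem \ref{th:main}, assume that $k\geq3$. Then equality holds in \eqref{eq:main} if and only if $K_1,\dots,K_k$ are homothetic parallelotopes. In particular, the solutions to \eqref{eq:min} are exactly the parallelotopes.
\end{theorem}

\begin{proof}
 Sufficiency is Proposition \ref{prop:cube}. Conversely, suppose that $\cR(K_1,\dots,K_k)=1$. We merge pairs of homothetic bodies until three bodies remain. Up to translations, they can be written $aK,bK,L$, and each $K_i$ is homothetic to $K$ or to $L$. By \eqref{eq:merge} and \eqref{eq:BM},
 \[
  1=\cR(K_1,\dots,K_k)\geq\cR(aK,bK,L)\geq\cR(rK,L)\geq1 .
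 \]
 The equality case of \eqref{eq:BM} allows us to assume that $L=-cK$ with $c>0$. In the proof of Proposition \ref{prop:merge} for the triple $(aK,bK,L)$, we then have $R=-(c+r)K$, and so
 \[
  F_p=K\cap(-p/r-sK),\qquad s=\frac{c+r}{r}>1 .
 \]
 Equality in \eqref{eq:mergeV} forces equality throughout \eqref{eq:fibre}. Thus $|bF_p-aF_p|=(a+b)^n|F_p|$ for almost every $p$. If such an $F_p$ has nonempty interior, the equality case of \eqref{eq:BM} shows that $F_p$ is homothetic to $-F_p$. The two sets have the same volume, so $F_p$ has a centre of symmetry. By Proposition \ref{prop:rigid}, $K$ is a parallelotope, and then $L=-cK$ is homothetic to $K$.
\end{proof}

\section{Tree metrics and Lipschitz maps}\label{sec:trees}

When $K=-K$, the constraints that define $V(\rho_1K,\dots,\rho_kK)$ read $\|x_i-x_j\|_K\leq\rho_i+\rho_j$. They describe the $1$-Lipschitz maps on the leaves of a star with edge lengths $\rho_1,\dots,\rho_k$. Because $R$ is arbitrary in Proposition \ref{prop:fibre}, the star can be replaced by any tree.

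Let $T$ be a finite tree with edge lengths $\ell_e>0$, path distance $d$ and leaves $1,\dots,k$, where $k\geq2$. With $x_k=0$, define
\[
 V_T(K)=\bigl|\{(x_1,\dots,x_{k-1}):\|x_i-x_j\|_K\leq d(i,j)\text{ for all }i<j\leq k\}\bigr| .
\]
Call a set $E$ of edges \emph{separating} if each connected component left after deleting $E$ contains exactly one of the vertices $1,\dots,k$, and put
\[
 \Psi(T)=\sum_{E\text{ separating}}\ \prod_{e\in E}\ell_e .
\]
This is the Kirchhoff polynomial of the graph obtained by gluing all the leaves together.

\begin{theorem}\label{th:tree}
 Every convex body $K=-K$ in $\R^n$ satisfies
 \begin{equation}\label{eq:tree}
  V_T(K)\geq\Psi(T)^n|K|^{k-1}.
 \end{equation}
 If $k\geq3$, equality holds if and only if $K$ is a parallelotope.
\end{theorem}

\begin{proof}
 A separating set cannot contain both edges at a vertex of degree two. Replacing these edges by one edge of the same total length therefore changes neither side of \eqref{eq:tree}, and we may assume that there is no such vertex. For $k=2$ both sides equal $d(1,2)^n|K|$.

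 Let $k\geq3$. At the end of a longest path we find two leaves, say $1$ and $2$, attached to the same vertex $v$ by edges of lengths $a$ and $b$. Let $T'$ be the tree in which they are replaced by one leaf, attached to $v$ by an edge of length $r$ as in \eqref{eq:r}. Write $\Psi(T')=\Psi_0+r\Psi_1$, where the second term collects the separating sets that contain the new edge. A separating set of $T$ contains one or both of the two old edges, so
 \begin{equation}\label{eq:Psi}
  \Psi(T)=(a+b)\Psi_0+ab\,\Psi_1=(a+b)\Psi(T').
 \end{equation}
 Fix $x_3,\dots,x_k$ which satisfy their mutual constraints, and set
 \[
  R=\bigcap_{j\geq3}\bigl(x_j+(d(v,j)+r)K\bigr).
 \]
 This is the set of admissible positions of the new leaf. Since $d(1,j)=d(v,j)+a$, $d(2,j)=d(v,j)+b$ and $d(1,2)=a+b$, every pair $(x_1,x_2)$ in the set $H$ of Proposition \ref{prop:fibre} is admissible for $T$. Integrating \eqref{eq:fibre} gives
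 \begin{equation}\label{eq:mergeT}
  V_T(K)\geq(a+b)^n|K|\;V_{T'}(K),
 \end{equation}
 and \eqref{eq:tree} follows from \eqref{eq:Psi} by induction.

 If equality holds for $T$, then it holds for every tree met in the induction. One of these is a star with three leaves, so $K$ is a parallelotope by Theorem \ref{th:equality}.

 For the converse, linear invariance and factorization over coordinates reduce the question to $K=[-1,1]$. The intervals $[x_j-d(v,j),x_j+d(v,j)]$, $j\geq3$, intersect pairwise by the triangle inequality. Their intersection is thus a nonempty interval, of length $2\lambda$ say, and $|R|=2(\lambda+r)$. The admissible pairs $(x_1,x_2)$ form a rectangle with sides $2(\lambda+a)$ and $2(\lambda+b)$, from which the constraint $|x_1-x_2|\leq a+b$ removes two right triangles with legs $2\lambda$. Its area is
 \[
  4(\lambda+a)(\lambda+b)-4\lambda^2=4(a+b)(\lambda+r)=(a+b)|K|\,|R| .
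 \]
 So \eqref{eq:mergeT} is an equality at each step.
\end{proof}

\section{Applications}\label{sec:applications}

We return to the three settings of the introduction.

\subsection{Diameter of a random sample}

\begin{corollary}\label{cor:diameter}
 Let $X_1,\dots,X_k$, $k\geq2$, be independent and uniform in a convex body $K=-K$ of $\R^n$. For every $0<t<1$,
 \begin{equation}\label{eq:diameter}
  \Prob\Bigl(\max_{i,j}\|X_i-X_j\|_K\leq2t\Bigr)\geq\bigl(kt^{k-1}-(k-1)t^k\bigr)^n,
 \end{equation}
 with equality if and only if $K$ is a parallelotope.
\end{corollary}

\begin{proof}
 Take $k$ copies of $tK$ and one copy of $(1-t)K$, the last one being fixed at the origin. The constraints in \eqref{eq:V} become $x_i\in K$ and $\|x_i-x_j\|_K\leq2t$. The probability in \eqref{eq:diameter} is therefore $V(tK,\dots,tK,(1-t)K)/|K|^k$. By \eqref{eq:homothets} it is at least $(t^k+kt^{k-1}(1-t))^n$. There are $k+1\geq3$ bodies, so Theorem \ref{th:equality} gives the equality case.
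\end{proof}

Thus the cube maximizes the expectation of every nondecreasing function of the diameter. For $k=2$, \eqref{eq:diameter} is the sharp lower counterpart of \eqref{eq:ABV}. At $t=1/2$ the two bounds read
\[
 (3/4)^{n}\leq\Prob(X_1+X_2\in K)\leq(3/4)^{n/2}.
\]

With three points we can also allow weights. The result reverses the Riesz rearrangement inequality for functions of a norm.

\begin{corollary}
 Let $K=-K$ be a convex body with $|K|=2^n$, and let $f,g,h:[0,\infty)\to[0,\infty)$ be nonincreasing. Then
 \[
  \iint f(\|x\|_K)\,g(\|y\|_K)\,h(\|x-y\|_K)\,\d x\,\d y\geq\iint f(\|x\|_\infty)\,g(\|y\|_\infty)\,h(\|x-y\|_\infty)\,\d x\,\d y .
 \]
\end{corollary}

\begin{proof}
 By the layer-cake formula and monotone convergence, it is enough to treat the indicator functions of $[0,\alpha]$, $[0,\beta]$ and $[0,\gamma]$, with $\alpha,\beta,\gamma>0$. If one of these numbers is at least the sum of the other two, its constraint is redundant and both sides are equal. Otherwise $\alpha=\rho_1+\rho_3$, $\beta=\rho_2+\rho_3$ and $\gamma=\rho_1+\rho_2$ for some $\rho_1,\rho_2,\rho_3>0$. The left-hand side is then $V(\rho_1K,\rho_2K,\rho_3K)$, and we apply \eqref{eq:homothets} and Proposition \ref{prop:cube}.
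\end{proof}

\subsection{Random geometric graphs}

Let $K=-K$ be a convex body with $3K\cap\Z^n=\{0\}$. Draw $N$ independent uniform points in the torus $\R^n/\Z^n$, and join two of them when their difference lies in $K$ modulo $\Z^n$. Each edge is present with probability $|K|$.

\begin{corollary}
 For $3\leq k\leq N$, the expected number of cliques with $k$ vertices is at least
 \[
  \binom Nk\Bigl(\frac{k}{2^{k-1}}\Bigr)^n|K|^{k-1},
 \]
 with equality if and only if $K$ is a parallelotope.
\end{corollary}

\begin{proof}
 Place one of $k$ given vertices at the origin. Each of its neighbours has a unique representative in $K$. Since $3K\cap\Z^n=\{0\}$, two such representatives $x_i,x_j$ are joined exactly when $x_i-x_j\in K$. The $k$ vertices thus form a clique with probability $V(\frac12K,\dots,\frac12K)$, and Theorems \ref{th:main} and \ref{th:equality} apply.
\end{proof}

At a given edge density, the maximum norm therefore produces the fewest cliques of every size. In particular, the clustering coefficient, which is the probability that two neighbours of a vertex are joined, is at least $(3/4)^n$ for every norm.

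\subsection{Parallel hard particles}

Let $K$ be any convex body. The second and third virial coefficients of a gas of non-overlapping translates of $K$ are $B_2=\frac12|K-K|$ and $B_3=\frac13V(K,K,K)$. Both are unchanged when $K$ is replaced by $\frac12(K-K)$. Applying \eqref{eq:homothets} to this body gives
\[
 \frac{B_3}{B_2^2}\geq\Bigl(\frac34\Bigr)^{n-1},
\]
with equality if and only if $K-K$ is a parallelotope. In $\R^3$, this and the rearrangement inequality \cite{bll} determine the extreme values of the ratio over all convex shapes. They are $9/16$ for cubes and $5/8$ for balls.

\section{Conclusion}

We have shown that parallelotopes, and only they, minimize the measure of the pairwise intersecting configurations of $k\geq3$ homothets. The proof merges two homothets at a time, by a rule that is exact for cubes. The following questions are not settled by this argument.
\begin{itemize}
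 \item Does \eqref{eq:main} hold for arbitrary convex bodies? Proposition \ref{prop:merge} reduces the question to families in which no two bodies are homothetic, and gives no information about those.

 \item For a connected graph $G$ and a body $K=-K$, one can impose $\|x_i-x_j\|_K\leq1$ only along the edges of $G$. We have proved that the cube is the minimizer when $G$ is complete. For the cycle of length $k$, the corresponding measure divided by $|K|^{k-1}$ equals $|K|f^{*k}(0)$, where $f$ is the uniform density on $K$. By the local central limit theorem, it is asymptotic to $(2\pi k)^{-n/2}|K|(\det\Cov f)^{-1/2}$. The statement for cycles would thus imply that the cube has the largest isotropic constant among symmetric bodies. This is the symmetric analogue of the simplex inequality of \cite{openai}.

 \item The proof of Theorem \ref{th:equality} is qualitative. A quantitative form of Proposition \ref{prop:rigid} would bound the distance from $K$ to a parallelotope in terms of $\cR-1$.
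\end{itemize}

\appendix

\section{Proof of Proposition \ref{prop:cube}}\label{app:cube}

After a linear map and translations, we may assume that $K_i=[0,\rho_i]^n$. Two such boxes intersect exactly when their projections on each axis do. Both $V$ and $\Sigma$ are therefore $n$-th powers of their one-dimensional values, and we take $n=1$.

The intervals $[x_j,x_j+\rho_j]$ intersect pairwise if and only if the largest left endpoint belongs to all of them. Outside a null set, this endpoint has a unique index $i$, and the condition becomes $0<x_i-x_j\leq\rho_j$ for all $j\neq i$. The differences $(x_i-x_j)_{j\neq i}$ are volume-preserving coordinates, so the index $i$ contributes $\prod_{j\neq i}\rho_j$. Summing over $i$ gives $V=\Sigma$.

\section{Proof of identity \eqref{eq:translative}}\label{app:translative}

Let $\mathcal H$ be the $(n-1)$-dimensional Hausdorff measure and put $L=-sK$. Since $|\partial L|=0$, Fubini's theorem gives $\mathcal H(\partial K\cap(q+\partial L))=0$ for almost every $q$. For such $q\in U$, the boundary of $M_q$ is, up to an $\mathcal H$-null set, the disjoint union of
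\[
 \partial K\cap(q+\interior L)\qquad\text{and}\qquad\interior K\cap(q+\partial L).
\]
Both sets are empty when $q\notin U$. The outer normal of $M_q$ is that of $K$ on the first set and that of $q+L$ on the second.

A point $x\in\partial K$ lies in the first set for a set of vectors $q$ of measure $|L|$. For $y\in\partial L$, the point $q+y$ lies in the second set for a set of vectors $q$ of measure $|K|$. By Fubini's theorem again,
\[
 \int_U S(M_q,\omega)\,\d q=|L|\,S(K,\omega)+|K|\,S(L,\omega).
\]
Substituting $|L|=s^n|K|$ and $S(L,\omega)=s^{n-1}S(K,-\omega)$ gives \eqref{eq:translative}.

\end{document}
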